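\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{BMO^{-1}}
\newcommand{\Bone}{\dot B^{-1}_{\infty,1}}
\newcommand{\Binf}{\dot B^{-1}_{\infty,\infty}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Koch--Tataru theorem on quantum spaces]{The Koch--Tataru theorem on quantum Euclidean spaces and quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the small data theorem of Koch and Tataru holds for the quantum Navier--Stokes equations. It fails on every quantum Euclidean space with $\theta\neq0$ and on every irrational quantum torus. There, smooth self-adjoint data which are arbitrarily small in $\BMO$, and even in $\Bone$, produce solutions which become arbitrarily large in $\Binf$. On a rational quantum torus with denominator $q$ the theorem holds, and the optimal smallness constant is of order $1/\log(1+q)$ in $\BMO$ and of order $1/\sqrt{\log(1+q)}$ in $\Bone$.
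\end{abstract}

\maketitle

\section{Introduction}

We study the Navier--Stokes equations on quantum Euclidean spaces $\R^d_\theta$ and quantum tori $\T^d_\theta$, $d\geq2$, for data in endpoint critical spaces. The problem comes from two directions. One is the small data theory of the classical equations. Its endpoint is the theorem of Koch and Tataru \cite{KT}: a small datum in $\BMO$ gives a global solution, and this solution stays small. Bourgain and Pavlovi\'c \cite{BP} proved norm inflation in the larger space $\Binf$. Wang \cite{Wa} found that even the $\Bone$ norm can inflate, although by \cite{KT} his solutions remain small in $\BMO$.

The other direction is noncommutative harmonic analysis. Martingale $BMO$ spaces were introduced in \cite{PX}, their operator-valued counterparts in \cite{Mei07}, and the analysis of $\T^d_\theta$ and $\R^d_\theta$ was developed in \cite{CXY,GJP}. This theory has recently been applied to fluid equations. McDonald \cite{McD} treated the Navier--Stokes equations on $\R^d_\theta$ for invertible $\theta$ and Sobolev data. Chen, Hong, Wang and Wang \cite{CHWW} reached the critical space $L_d(\R^d_\theta)$ for every $\theta$, and obtained the quantum versions of the theorems of Kato and Ladyzhenskaya. This raises the question whether the Koch--Tataru theorem also has a quantum version. We know of no earlier result at this endpoint.

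We answer the question for all $d\geq 2$ and all $\theta$. The theorem holds on $\R^d_\theta$ only for $\theta=0$, and on $\T^d_\theta$ exactly for rational $\theta$. In the other cases we construct smooth self-adjoint data, arbitrarily small in $\Bone$, whose solutions become arbitrarily large in $\Binf$ in an arbitrarily short time. The frequencies of each datum lie in a single annulus, so the failure cannot be repaired by changing the square function in the definition of $BMO$. It is a statement about the size of smooth solutions, and we make no claim of blow-up. For rational $\theta$ with least common denominator $q$, the best smallness constants in $\BMO$ and in $\Bone$ are comparable to
$$\frac1{\log(1+q)}\qquad\text{and}\qquad\frac1{\sqrt{\log(1+q)}}$$
respectively.

The construction rests on the likeness between lacunary frequency blocks and martingale differences. Take a symmetric matrix $Y$ and widely separated frequencies $\lambda_0,\lambda_1,\dots$. The stream function $(Y_{ij}e^{\ii(\lambda_i-\lambda_j)\cdot x})_{ij}$ resembles a martingale whose $k$-th difference is formed by the entries with $\max(i,j)=k$. The equation preserves this form and removes the differences one at a time, the finest first. Removing the $k$-th one changes the other entries by
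$$Y_{ij}\longmapsto Y_{ij}+\sigma_{jk}\,Y_{ik}Y_{jk},\qquad i<j<k,$$
where $\sigma_{jk}$ depends on the angle between $\lambda_j$ and $\lambda_k$. This is Gaussian elimination with signs. We choose the angles so that these signs undo the cancellation in a discrete Hilbert transform. An $n\times n$ matrix of norm comparable to $1/\log n$ is then amplified by a factor exponential in $\sqrt n$.

Several ideas come from earlier work. Conjugation by a diagonal of Rademacher functions was used by Mei \cite{Mei06} to show that bounded matrix symbols need not give uniformly bounded paraproducts. Transfer from high to low frequencies drives \cite{BP}, and it is iterated over many scales by Coiculescu and Palasek \cite{CP} and by Palasek \cite{Pa}, for classical data which are not small in $\BMO$. Chen and Hong \cite{CH} found the same division between rational and irrational $\theta$, with a sharp logarithm, for the first Calder\'on commutator. Like them, we place a matrix example in a quantum space by means of separated packets and modulation. Our positive estimates follow the scheme of \cite{KT} and of Auscher and Frey \cite{AF}, with the matrix Carleson embedding theorem of \cite{Ka,NTV} in place of the scalar one.

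Section 2 fixes the equation and the norms. The matrix example is built in Section 3. In Section 4 we carry it to the quantum spaces and obtain norm inflation. Section 5 contains the positive results and the sharp constants. Unless stated otherwise, $C$ is a constant depending only on $d$, not necessarily the same at each occurrence, and $\simeq$ means comparability up to such constants.

\section{Preliminaries}

\subsection{Quantum Euclidean spaces and quantum tori}
Let $\theta$ be a real antisymmetric $d\times d$ matrix. The formula
\begin{equation}\label{weyl}
(U(\xi)h)(\eta)=e^{\ii\pi\xi\cdot\theta\eta}h(\eta-\xi)
\end{equation}
defines unitaries on $L_2(\R^d)$ for $\xi\in\R^d$, and on $\ell_2(\Z^d)$ for $\xi\in\Z^d$. They satisfy $U(\xi)^*=U(-\xi)$ and $U(\xi)U(\eta)=e^{\ii\pi\xi\cdot\theta\eta}U(\xi+\eta)$. A \emph{smooth} element is an operator $f=\int\hat f(\xi)U(\xi)\,d\xi$ with $\hat f$ a Schwartz function, respectively $f=\sum\hat f(\xi)U(\xi)$ with $\hat f$ rapidly decreasing. The norm closures of the smooth elements are the $C^*$-algebras $C_0(\R^d_\theta)$ and $C(\T^d_\theta)$. We call $\theta$ rational if all its entries are rational, and irrational otherwise.

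The group $\R^d$ acts on both algebras by $\alpha_x(U(\xi))=e^{\ii x\cdot\xi}U(\xi)$, and the derivations $\partial_1,\dots,\partial_d$ are the generators of this action. The commutation relations give
\begin{equation}\label{shift}
fU(k)=U(k)\,\alpha_{2\pi\theta k}(f).
\end{equation}

More generally, a \emph{system} $(A,\alpha)$ will be a $C^*$-algebra with an action of $\R^d$ whose orbits are norm continuous. For $\phi\in L_1(\R^d)$ and $f\in A$ put
$$\phi*f=\int\phi(y)\alpha_{-y}(f)\,dy,\qquad e^{t\Delta}f=G_t*f,$$
where $G_t$ is the heat kernel. If $\alpha_x(f)=e^{\ii x\cdot\xi}f$ for all $x$, then $\phi*f=\hat\phi(\xi)f$.

\subsection{Mild solutions}
A field is a tuple $u=(u_1,\dots,u_d)\in A^d$, with norm $\|u\|=\max_a\|u_a\|$. It is self-adjoint if its components are. Write $f\circ g=(fg+gf)/2$. We consider the symmetric form of the equations from \cite{McD,CHWW}, which preserves self-adjointness:
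$$\partial_tu_a-\Delta u_a+\sum_b\partial_b(u_b\circ u_a)+\partial_ap=0,\qquad\sum_a\partial_au_a=0 .$$
After the Leray projection it becomes
\begin{equation}\label{NS}
\begin{gathered}
u(t)=e^{t\Delta}u_0-\B(u,u)(t),\\
\B(u,v)_a(t)=\sum_{b,c}\int_0^tK^{abc}_{t-s}*(u_b\circ v_c)(s)\,ds ,
\end{gathered}
\end{equation}
where $K^{abc}_t$ has Fourier transform $\ii\xi_b(\delta_{ac}-\xi_a\xi_c/|\xi|^2)e^{-t|\xi|^2}$. These are the classical kernels. They are real, have integral zero, and satisfy
\begin{equation}\label{kernel}
K_t(x)=t^{-\frac{d+1}2}K_1(x/\sqrt t),\qquad|K_t(x)|\leq C(\sqrt t+|x|)^{-d-1}.
\end{equation}

In particular $\|K_t\|_1=Ct^{-1/2}$. The contraction principle therefore gives, in any system and for any $u_0\in A^d$, a unique maximal solution $u\in C([0,T_*);A^d)$ of \eqref{NS}. If $T_*<\infty$, then $\|u(t)\|$ is unbounded. We call $u$ \emph{the solution} with datum $u_0$. It is self-adjoint when $u_0$ is. Our examples will have the divergence free data
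$$\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi,0,\dots,0).$$

\subsection{Critical spaces}
For a self-adjoint function $g:(0,\infty)\to A$ define
\begin{gather*}
[g]=\sup_{r>0}\Big\|r^{-d}\int_0^{r^2}\!\!\int_{|x|<r}\alpha_x(g(t)^2)\,dx\,dt\Big\|^{\frac12},\\
\|g\|_X=\sup_{t>0}t^{\frac12}\|g(t)\|+[g].
\end{gather*}
For a self-adjoint $f\in A$ set
\begin{gather*}
\|f\|_{\BMO}=[e^{t\Delta}f],\qquad\|f\|_{\Binf}=\sup_{t>0}t^{\frac12}\|e^{t\Delta}f\|,\\
\|f\|_{\Bone}=\int_0^\infty t^{-\frac12}\|e^{t\Delta}f\|\,dt .
\end{gather*}
For fields we take the maximum over the components. When $\theta=0$, these are the norms of \cite{KT} and the usual heat semigroup norms of the Besov spaces. Row and column conditions agree here, because all elements are self-adjoint.

If $A$ is faithfully represented on a Hilbert space, then $[g]^2$ is the supremum of $r^{-d}\iint|\alpha_x(g(t))\ee|^2\,dx\,dt$ over $r>0$ and unit vectors $\ee$. Since $\alpha$ is isometric, the ball of integration may have any center.

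\begin{lemma}\label{norms}
Let $f$ and $\psi$ be smooth self-adjoint elements.

{\rm(i)} $\|e^{t\Delta}f\|_X\leq C\|f\|_{\BMO}$ and $\|f\|_{\BMO}\leq C\|f\|_{\Bone}$.

{\rm(ii)} $\|\partial_b\psi\|_{\BMO}\leq C\|\psi\|$.

{\rm(iii)} If $\hat\psi$ is supported in $\{\Lambda/2\leq|\xi|\leq2\Lambda\}$ for some $\Lambda>0$, then $\|\partial_b\psi\|_{\Bone}\leq C\|\psi\|$.
\end{lemma}

\begin{proof}
(i) Write $e^{t\Delta}f=\frac2t\int_0^{t/2}G_{t-s}*e^{s\Delta}f\,ds$. By Jensen's inequality and a covering of $\R^d$ with balls of radius $\sqrt t$,
$$|(e^{t\Delta}f)\ee|^2\leq\frac2t\int_0^{t/2}\!\!\int G_{t-s}(y)\,|\alpha_{-y}(e^{s\Delta}f)\ee|^2\,dy\,ds\leq\frac Ct\|f\|^2_{\BMO}.$$
Next, $\|e^{t\Delta}f\|$ is nonincreasing in $t$, so $t^{1/2}\|e^{t\Delta}f\|\leq\|f\|_{\Bone}$. Hence
$$\|f\|_{\BMO}^2\leq C\int_0^\infty\|e^{t\Delta}f\|^2\,dt\leq C\|f\|^2_{\Bone}.$$

(ii) Put $F(x)=\alpha_x(\psi)\ee$, so that $\alpha_x(e^{t\Delta}\partial_b\psi)\ee=\partial_bG_t*F(x)$. Split $F=F_1+F_2$ with $F_1=F\one_{|x|<2r}$. Plancherel's theorem gives $\iint|\partial_bG_t*F_1|^2\leq\|F_1\|_2^2\leq Cr^d\|\psi\|^2$. For $|x|<r$ we have $|\partial_bG_t*F_2(x)|\leq C\|\psi\|/r$.

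(iii) On the annulus, $e^{t\Delta}\partial_b$ agrees with convolution by a kernel whose $L_1$ norm is at most $C\Lambda e^{-t\Lambda^2/C}$.
\end{proof}

Let $E$ be $\BMO$ or $\Bone$. The \emph{threshold} $\varepsilon(A,E)$ is the supremum of all $\varepsilon\geq0$ with the following property: for every smooth, self-adjoint, divergence free $u_0$ with $\|u_0\|_E\leq\varepsilon$, the solution is global and
\begin{equation}\label{apriori}
\sup_{t\geq0}\|u(t)\|_{\Binf}\leq1 .
\end{equation}
For $\theta=0$ both thresholds are positive by \cite{KT}.

\section{The matrix model}

We identify $\R^2$ with the first coordinate plane of $\R^d$, and write $\xi^\perp=(-\xi_2,\xi_1)$ and $\eta\wedge\zeta=\eta_1\zeta_2-\eta_2\zeta_1$. Given finitely many distinct points $\lambda_i\in\Z^2$, put $\lambda_{ij}=\lambda_i-\lambda_j$ and let $\R^d$ act on matrices by
$$\beta_x(Y)_{ij}=e^{\ii x\cdot\lambda_{ij}}Y_{ij}.$$
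Call a matrix \emph{admissible} if it is real and symmetric with zero diagonal. For admissible $\Psi$ consider the equations
\begin{equation}\label{ODE}
\dot\Psi_{ij}=-|\lambda_{ij}|^2\Psi_{ij}+\sum_{k\neq i,j}\Gamma(\lambda_{ik},\lambda_{kj})\Psi_{ik}\Psi_{kj}\qquad(i\neq j),
\end{equation}
where
$$\Gamma(\eta,\zeta)=\frac{(\eta\wedge\zeta)(|\zeta|^2-|\eta|^2)}{2|\eta+\zeta|^2}.$$

\begin{lemma}\label{reduction}
For every admissible $Y$, \eqref{ODE} has a unique global admissible solution with $\Psi(0)=Y$. The field $v=\nabla^\perp\Psi$ solves \eqref{NS} for the action $\beta$.
\end{lemma}

\begin{proof}
Symmetry is preserved because $\Gamma(-\zeta,-\eta)=\Gamma(\eta,\zeta)$. The nonlinear contribution to the derivative of $\sum|\lambda_{ij}|^2\Psi_{ij}^2$ is
$$\sum_{i,j,k}(\lambda_{ik}\wedge\lambda_{kj})\big(|\lambda_{kj}|^2-|\lambda_{ik}|^2\big)\Psi_{ik}\Psi_{kj}\Psi_{ji}.$$
The first factor and the triple product are invariant under cyclic permutations of $(i,k,j)$, and the cyclic sum of the middle factor is zero. So this contribution vanishes, and the solution is global.

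The $(i,j)$ entry of $v$ is the vector $\ii\lambda_{ij}^\perp\Psi_{ij}$. Fix $i\neq j$ and write $\xi=\lambda_{ij}$, $\eta=\lambda_{ik}$, $\zeta=\lambda_{kj}$. Then $\xi\cdot\eta^\perp=-\xi\cdot\zeta^\perp=\eta\wedge\zeta$, so the $(i,j)$ entry of $\sum_b\partial_b(v_b\circ v)$ equals
$$-\frac\ii2\sum_k(\eta\wedge\zeta)(\zeta-\eta)^\perp\Psi_{ik}\Psi_{kj}.$$
Its orthogonal projection onto $\xi^\perp$ is $-\ii\xi^\perp\sum_k\Gamma(\eta,\zeta)\Psi_{ik}\Psi_{kj}$. Thus \eqref{ODE} gives the off-diagonal entries of \eqref{NS}. The diagonal entries of $\B(v,v)$ vanish since $\int K_t=0$.
\end{proof}

\begin{theorem}\label{matrix}
There is an absolute constant $L_0$ such that, for every integer $L\geq L_0$, one can find at most $4L^2$ distinct points $\lambda_i\in\Z^2$, with $\lambda_0=0$ and $\lambda_1=(2,1)$, and an admissible matrix $Y$, for which the solution of \eqref{ODE} satisfies
$$|\Psi_{01}(1)|>e^5\,2^L .$$
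Moreover, one can arrange either of the following:

{\rm(i)} $\|Y\|\leq C/\log L$;

{\rm(ii)} $\|Y\|\leq C/\sqrt{\log L}$, and for some $\Lambda>0$ we have $\frac34\Lambda\leq|\lambda_{ij}|\leq\frac54\Lambda$ whenever $Y_{ij}\neq0$.
\end{theorem}

The proof requires a description of what happens when a group of frequencies is sent to infinity. For nonzero $\xi,\nu\in\R^2$ put
$$\sigma(\xi,\nu)=\frac{(\xi\wedge\nu)(\xi\cdot\nu)}{2|\xi|^2|\nu|^2}.$$
This function is even and homogeneous of degree zero in each variable.

\begin{lemma}\label{elimination}
Let $I$ and $J$ be disjoint finite sets. Let $(\lambda_i)_{i\in I}$ and $(\mu_m)_{m\in J}$ be two families of distinct points of $\Z^2$, and let $0\neq\nu\in\Z^2$. For large integers $N$ set $\lambda_m=N\nu+\mu_m$ for $m\in J$. Let $\Psi^N$ solve \eqref{ODE} on $I\cup J$, and assume that $\Psi^N(0)\to Y$ as $N\to\infty$. Then for every $t>0$ the $I\times I$ block of $\Psi^N(t)$ converges to the value at $t$ of the solution on $I$ with datum
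$$Y'_{ij}=Y_{ij}+\sigma(\lambda_{ij},\nu)\sum_{m\in J}Y_{im}Y_{jm}\qquad(i\neq j).$$
\end{lemma}

\begin{proof}
Constants in this proof may depend on everything except $N$. Let $x$ denote the two diagonal blocks of $\Psi^N$ and $y$ its $I\times J$ block, both with Euclidean norms. Let $x_0,y_0$ be the corresponding parts of $Y$. The equations have the form
$$\dot x=\mathcal F(x)+Q_N(y),\qquad\dot y=-D_Ny+M_N(x)y .$$
Here $\mathcal F$ is the vector field of the two uncoupled systems on $I$ and on $J$, which does not depend on $N$. The map $D_N$ is diagonal, and $N^{-2}D_N\to|\nu|^2\,\mathrm{id}$.

In the coefficients $\Gamma(\eta,\zeta)$ of $M_N$, one of $\eta,\zeta$ is bounded, while the other one and $\eta+\zeta$ have length comparable to $N$. Hence $\|M_N(x)\|\leq CN|x|$. In the coefficients of $Q_N$, the vector $\xi=\eta+\zeta$ is fixed and $\zeta=\pm N\nu+O(1)$, so
$$\Gamma(\eta,\zeta)=\frac{(\xi\wedge\zeta)\,\big(\xi\cdot(2\zeta-\xi)\big)}{2|\xi|^2}=2N^2|\nu|^2\sigma(\xi,\nu)+O(N).$$
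Therefore $N^{-2}Q_N\to2|\nu|^2Q$, where $Q$ is a quadratic map and the $I\times I$ block of $x_0+Q(y_0)$ is $Y'$. Choose $C_1$ with $|Q_N(y)|\leq C_1N^2|y|^2$ for large $N$, and put $C_2=C_1(|y_0|+1)^2/|\nu|^2$.

Let $\bar x$ solve $\dot{\bar x}=\mathcal F(\bar x)$ with $\bar x(0)=x_0+Q(y_0)$. It is global by Lemma \ref{reduction}. Fix $T>0$, and let $\chi$ be the radial retraction onto the ball of radius
$$\rho=\sup_{[0,T]}|\bar x|+|Q(y_0)|+C_2+1 .$$
For the moment, let $(x,y)$ solve the system in which $\mathcal F(x)$ and $M_N(x)$ are replaced by $\mathcal F(\chi x)$ and $M_N(\chi x)$. For large $N$,
$$\frac d{dt}|y|^2\leq-N^2|\nu|^2|y|^2 ,$$
and $y(\tau/N^2)\to e^{-|\nu|^2\tau}y_0$ for each $\tau\geq0$. It follows that $z_N(t)=\int_0^tQ_N(y)\,ds$ is bounded by $C_2$. By dominated convergence in the variable $\tau$, we have $z_N(t)\to Q(y_0)$ for each $t>0$.

The function $h=x-\bar x-z_N+Q(y_0)$ satisfies $h(0)\to0$ and, on $[0,T]$,
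$$|\dot h|=|\mathcal F(\chi x)-\mathcal F(\chi\bar x)|\leq C\big(|h|+|z_N-Q(y_0)|\big).$$
By Gronwall's lemma, $h\to0$ uniformly on $[0,T]$. In particular $|x|<\rho$ there for large $N$, so $(x,y)$ solves the original system. Finally, $x(t)\to\bar x(t)$ for $0<t\leq T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
Set $n=2L^2$, $\delta=20/\log L$ and $\kappa=6/25$. We may assume that $\kappa\delta\leq1$. Let $\nu_j=(2,1)$ for odd $j$ and $\nu_j=(1,2)$ for even $j$. Then $\sigma(\nu_j,\nu_k)$ equals $(-1)^{j+1}\kappa$ if $k-j$ is odd, and vanishes otherwise.

Let $H$ be the admissible matrix on $\{0,\dots,n-1\}$ given, for $i<j$, by
$$H_{ij}=\frac{(-1)^{i+1}\delta}{j-i}\quad\text{if $j-i$ is odd},\qquad H_{ij}=0\quad\text{otherwise}.$$
For odd $i$ and even $j$, in either order, we have $H_{ij}=\delta/(j-i)$. So, after separating odd and even indices, $H$ is an off-diagonal block matrix, and Hilbert's inequality gives $\|H\|\leq\pi\delta$.

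\smallskip
Step 1: a recursion. Define $W_{ij}$ for $0\leq i<j<n$, by downward induction on $j$, through
\begin{equation}\label{recursion}
W_{ij}=H_{ij}+\sum_{k>j}\sigma(\nu_j,\nu_k)W_{ik}W_{jk}.
\end{equation}
The numbers $Z_{ij}=(-1)^{i+1}W_{ij}$ satisfy
$$Z_{ij}=|H_{ij}|+\kappa\sum_{k>j,\ k-j\text{ odd}}Z_{ik}Z_{jk}.$$
Hence $Z_{ij}\geq|H_{ij}|\geq0$, and $z_j=Z_{0j}$ obeys
$$z_j\geq|H_{0j}|+\kappa\delta\sum_{l\text{ odd},\ 0<l<n-j}\frac{z_{j+l}}l\qquad(1\leq j<n).$$
Thus $z_j\geq\delta/n$ for odd $j$. Since $n-1$ is odd, the term $l=1$ then gives $z_j\geq\kappa\delta^2/n$ for even $j$. So $z_j\geq z_*:=\kappa\delta^2/n$ for all $j$.

The sum of $1/l$ over odd $l\leq L$ is at least $\frac12\log L$, and $\frac12\kappa\delta\log L>2$. Therefore
$$z_j\geq2\min_{j<k\leq j+L}z_k\qquad(j<n-L).$$
Downward induction yields $z_j\geq z_*2^{(n-j)/L-1}$ for all $j$. Consequently
\begin{equation}\label{growth}
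|W_{01}|\geq z_*4^{L-1}=\frac{12\cdot4^L}{(L\log L)^2}>e^{10}2^L
\end{equation}
as soon as $L\geq L_0$.

\smallskip
Step 2: the frequencies. Put $\lambda_0=0$ and $\lambda_j=N_j\nu_j$ for $1\leq j<n$, where $N_1=1$ and the other $N_j$ are large integers. Let $\gamma$ be a real continuous function on $\R^2\setminus\{0\}$, even and homogeneous of degree zero, with $\gamma(\nu_1)=\gamma(\nu_2)=1$. For $1\leq m<n$, let $\Psi^{(m)}$ solve \eqref{ODE} on $\{0,\dots,m\}$ with datum
$$Y^{(m)}_{ij}=\gamma(\lambda_{ij})H_{ij}+\sum_{k>m}\sigma(\lambda_{ij},\nu_k)W_{ik}W_{jk}\qquad(0\leq i<j\leq m).$$
This solution depends only on $N_1,\dots,N_m$.

Let $m\geq2$, and let $N_m\to\infty$ with the earlier $N_j$ fixed. The entries $Y^{(m)}_{ij}$ with $j<m$ do not change. The direction of $\lambda_{im}$ tends to that of $-\nu_m$, so $Y^{(m)}_{im}\to W_{im}$ by \eqref{recursion}. Lemma \ref{elimination}, with $J=\{m\}$, now gives
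$$\lim_{N_m\to\infty}\Psi^{(m)}_{01}(1)=\Psi^{(m-1)}_{01}(1).$$
For $m=1$ there is no nonlinear term, $Y^{(1)}_{01}=W_{01}$ and $|\lambda_{01}|^2=5$. Hence $\Psi^{(1)}_{01}(1)=e^{-5}W_{01}$. In view of \eqref{growth}, we can choose $N_2,N_3,\dots,N_{n-1}$ successively so that the $\lambda_j$ are distinct and
$$|\Psi^{(n-1)}_{01}(1)|>e^52^L .$$
The datum of $\Psi^{(n-1)}$ has entries $\gamma(\lambda_{ij})H_{ij}$. The choice $\gamma=1$ proves (i).

\smallskip
Step 3: a single annulus. Let $\nu=(0,1)$. Since $\sigma(\nu_1,\nu)=\sigma(\nu_2,\nu)=1/5$, Step 2 applies to $\gamma=5\sigma(\cdot,\nu)$. Fix the resulting points $\lambda_0,\dots,\lambda_{n-1}$, and add the points $\lambda_{n+m}=(N+m)\nu$ for $0\leq m<n$. Put
$$S=\sqrt5\,\big(H+\|H\|\,\mathrm{id}\big)^{\frac12},\qquad Y=\begin{pmatrix}0&S\\S&0\end{pmatrix}.$$
Then $Y$ is admissible and $\|Y\|^2\leq10\pi\delta$. The datum $Y'$ of Lemma \ref{elimination} is
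$$Y'_{ij}=\sigma(\lambda_{ij},\nu)(S^2)_{ij}=\gamma(\lambda_{ij})H_{ij}\qquad(i\neq j).$$
So the solution with datum $Y$ satisfies $|\Psi_{01}(1)|>e^52^L$ for large $N$. If $Y_{ij}\neq0$, then $|\lambda_{ij}|=N+O(1)$. This proves (ii) with $\Lambda=N$.
\end{proof}

\section{Norm inflation}

We say that $A$ is \emph{$n$-separated} if $A=C_0(\R^d_\theta)$ with $\theta_{12}\neq0$, or if $A=C(\T^d_\theta)$ and $m\theta_{12}\notin\Z$ for all integers $0<m<n$.

\begin{theorem}\label{inflation}
Let $L\geq L_0$, let $A$ be $4L^2$-separated, and let $T_0>0$. There are a smooth self-adjoint $\psi\in A$ and a time $0<T<T_0$ such that the solution with datum $u_0=\nabla^\perp\psi$ exists on $[0,T]$ and satisfies
$$\|u(T)\|_{\Binf}\geq2^L .$$
Moreover, one can arrange either of the following:

{\rm(i)} $\|\psi\|+\|u_0\|_{\BMO}\leq C/\log L$;

{\rm(ii)} $\|\psi\|+\|u_0\|_{\Bone}\leq C/\sqrt{\log L}$, and $\hat\psi$ is supported in an annulus $\{\Lambda'/2\leq|\xi|\leq2\Lambda'\}$.
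\end{theorem}

Two lemmas prepare the proof. The first one supplies approximate matrix units with prescribed frequencies, and the second one is a stability estimate.

\begin{lemma}\label{packets}
Let $A$ be $n$-separated and let $\lambda_0,\dots,\lambda_{n-1}\in\Z^2$ be distinct. There are a smooth $f\in A$ with $f\geq0$ and $\|f\|=1$, a sequence of integers $R\to\infty$, and points $k_j=k_j(R)\in\Z^2$, such that
$$k_j/R\to\lambda_j,\qquad\|fU(k_l-k_j)f\|\to0\quad(j\neq l).$$
\end{lemma}

\begin{proof}
By \eqref{shift}, $\|fU(k)f\|=\|\alpha_{2\pi\theta k}(f)f\|$.

In the Euclidean case take $f=g^*g$, with $g$ smooth of norm one, and $k_j=R\lambda_j$. Since $\theta_{12}\neq0$, we have $|\theta(k_l-k_j)|\to\infty$. Furthermore,
$$\|\alpha_y(f)f\|\leq\int\Big|\int e^{\ii y\cdot\xi}e^{\ii\pi\xi\cdot\theta\zeta}\hat f(\xi)\hat f(\zeta-\xi)\,d\xi\Big|\,d\zeta .$$
This tends to zero as $|y|\to\infty$, by the Riemann--Lebesgue lemma and dominated convergence.

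On the torus, let $\omega=e^{2\pi\ii\theta_{12}}$ and $U_1=U(1,0,\dots,0)$. The spectrum of $U_1$ is invariant under rotations, so it is the whole circle. Since $\omega^m\neq1$ for $0<|m|<n$, there is a smooth function $g$ on the circle, with $0\leq g\leq1=g(1)$, such that $g(\omega^mz)g(z)=0$ for all such $m$ and all $z$. Put $f=g(U_1)$. Choose integers $R\to\infty$ with $\omega^R\to1$, and set $k_j=R\lambda_j+(0,j)$. For $k\in\Z^2$ with second coordinate $m$ we have $\alpha_{2\pi\theta k}(f)=g(\omega^mU_1)$. Hence
$$\alpha_{2\pi\theta(k_l-k_j)}(f)f\to g(\omega^{l-j}U_1)g(U_1)=0 .\qedhere$$
\end{proof}

\begin{lemma}\label{stability}
For every $M>0$ there is a constant $C_M$, independent of the system, with the following property. Suppose that $w\in C([0,1];A^d)$ and $u_0\in A^d$ satisfy
$$\|w(t)\|\leq M,\qquad\|w(t)-e^{t\Delta}u_0+\B(w,w)(t)\|\leq\eta<1/C_M$$
on $[0,1]$. Then the solution with datum $u_0$ exists on $[0,1]$, and $\|u(t)-w(t)\|\leq C_M\eta$ there.
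\end{lemma}

\begin{proof}
As long as $\|u-w\|\leq1$, we have
$$\|(u-w)(t)\|\leq\eta+C(2M+1)\int_0^t(t-s)^{-\frac12}\|(u-w)(s)\|\,ds .$$
Choose $\mu>0$ with $C(2M+1)\sqrt{\pi/\mu}\leq1/2$. Multiplying by $e^{-\mu t}$ and taking the supremum gives $\|u-w\|\leq2e^\mu\eta$. With $C_M=2e^\mu$ this is less than $1$, so by continuity the bound persists up to $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inflation}]
Take the points $\lambda_0,\dots,\lambda_{n-1}$, $n\leq4L^2$, and the matrix $Y$ from the corresponding case of Theorem \ref{matrix}. Take $f$ and $k_j$ from Lemma \ref{packets}, and write $V_j=U(k_j)$. All limits below are along the sequence $R\to\infty$, with $L$ and the $\lambda_j$ fixed.

\smallskip
Step 1: approximate embeddings. Let $\mathcal C$ be the $C^*$-algebra of continuous functions $F:[0,1]\to M_n$ with $F(0)=0$, on which $\beta$ acts pointwise. Define $\pi_R:\mathcal C\to A$ by
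$$\pi_RF=\sum_{i,j}V_i\,F_{ij}(f)\,V_j^* .$$
These maps are linear, preserve adjoints, and have norm at most $n^2$. We claim that
\begin{gather}
(\pi_RF)(\pi_RF')-\pi_R(FF')\to0,\label{mult}\\
\alpha_{x/R}(\pi_RF)-\pi_R(\beta_xF)\to0,\label{equiv}
\end{gather}
uniformly for $F$, $F'$ and $x$ in compact sets, and that
\begin{equation}\label{size}
|F_{01}(1)|\leq\liminf\|\pi_RF\|\leq\limsup\|\pi_RF\|\leq\|F\| .
\end{equation}

Indeed, if $j\neq l$, then $g(f)V_j^*V_l\,h(f)\to0$ for all continuous $g,h$ vanishing at $0$. For polynomials this follows from Lemma \ref{packets}, and in general by uniform approximation. This gives \eqref{mult}. The identity
\begin{equation}\label{translate}
\alpha_x(V_i\,g\,V_j^*)=e^{\ii x\cdot(k_i-k_j)}V_i\,\alpha_x(g)\,V_j^*\qquad(g\in A)
\end{equation}
and the continuity of the orbits give \eqref{equiv}, locally uniformly in $x$. Uniformity in $F$ and $F'$ follows from the uniform boundedness of the $\pi_R$.

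By \eqref{mult}, the sequence $(\pi_R)$ induces a $*$-homomorphism into $\ell_\infty(A)/c_0(A)$. Such a map is contractive, which proves the upper bound in \eqref{size}. For the lower bound, observe that $fV_0^*(\pi_RF)V_1f\to fF_{01}(f)f$, and that $1$ belongs to the spectrum of $f$.

\smallskip
Step 2: the data. Fix a real Schwartz function $\phi$ of integral one whose Fourier transform is supported in the unit ball. Put
$$f_R=\big(R^{d/2}\phi(\sqrt R\,\cdot)\big)*f,\qquad\psi_R=\sum_{i,j}Y_{ij}V_if_RV_j^* .$$
Then $f_R\to f$, the derivatives $\partial_af_R$ are bounded, and $\psi_R$ is smooth and self-adjoint. By \eqref{size} applied to $F(s)=sY$, we have $\|\psi_R\|\leq2\|Y\|$ for large $R$.

The support of $\hat\psi_R$ lies within distance $\sqrt R$ of the points $k_i-k_j$ with $Y_{ij}\neq0$. In case (ii) it is therefore contained in $\{R\Lambda/2\leq|\xi|\leq2R\Lambda\}$ for large $R$. By Lemma \ref{norms}, $\psi=\psi_R$ satisfies (i) or (ii), as the case may be.

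For $0\leq s\leq1$, let $\Psi(t;s)$ be the solution of \eqref{ODE} with datum $sY$, and put $v(t)(s)=\nabla^\perp\Psi(t;s)$. By Lemma \ref{reduction} and continuous dependence on the datum, $v$ belongs to $C([0,1];\mathcal C^d)$ and solves \eqref{NS} in $(\mathcal C,\beta)$. Differentiating \eqref{translate}, we obtain
\begin{equation}\label{data}
R^{-1}\nabla^\perp\psi_R-\pi_Rv(0)\to0 ,
\end{equation}
where $\pi_R$ acts on fields componentwise.

\smallskip
Step 3: the solutions. We mark by a subscript $R$ the operations of the system $(A,x\mapsto\alpha_{x/R})$. By \eqref{kernel}, a field $u$ solves \eqref{NS} for $\alpha$ if and only if $\tilde u(t)=R^{-1}u(t/R^2)$ solves it for this rescaled action.

Let $\mathcal K\subset\mathcal C$ be compact, and let $\omega_R(x)$ be the supremum over $F\in\mathcal K$ of the norm in \eqref{equiv}. The functions $\omega_R$ are uniformly bounded and tend to zero locally uniformly. If $h\in L_1(\R^d)$ and $h_t=t^{-d/2}h(\cdot/\sqrt t)$, then
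\begin{equation}\label{conv}
\|h_t*_R\pi_RF-\pi_R(h_t*F)\|\leq\int|h(y)|\,\omega_R(-\sqrt t\,y)\,dy\to0,
\end{equation}
uniformly for $F\in\mathcal K$ and $0<t\leq1$. This applies to $h_t=G_t$ and to $h_t=t^{1/2}K^{abc}_t$.

The components of $v(t)$ and their Jordan products range over a compact subset of $\mathcal C$. So \eqref{mult}, \eqref{data} and \eqref{conv} show that $w_R=\pi_Rv$ satisfies
$$\sup_{0\leq t\leq1}\big\|w_R(t)-e^{t\Delta_R}(R^{-1}\nabla^\perp\psi_R)+\B_R(w_R,w_R)(t)\big\|\to0 .$$
The fields $w_R$ are uniformly bounded. By Lemma \ref{stability}, for large $R$ the solution $u$ with datum $\nabla^\perp\psi_R$ exists on $[0,R^{-2}]$, and $\tilde u(1)-\pi_Rv(1)\to0$.

Let $T=R^{-2}$. Then
$$\|u(T)\|_{\Binf}\geq T^{\frac12}\|e^{T\Delta}u(T)\|=\|e^{\Delta_R}\tilde u(1)\|=\|\pi_R(e^\Delta v(1))\|+o(1).$$
At $s=1$, the $(0,1)$ entry of the second component of $e^\Delta v(1)$ has modulus $2e^{-5}|\Psi_{01}(1;1)|>2^{L+1}$. By \eqref{size}, every sufficiently large $R$ has the required properties.
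\end{proof}

After a permutation of the coordinates, the algebras in the next statement are $n$-separated for every $n$. So we may let $L\to\infty$ in case (ii).

\begin{corollary}\label{failure}
Let $A=C_0(\R^d_\theta)$ with $\theta\neq0$, or $A=C(\T^d_\theta)$ with $\theta$ irrational. For every $\varepsilon>0$ there are a smooth, self-adjoint, divergence free $u_0$ and a time $0<T<\varepsilon$ such that the solution exists on $[0,T]$ and
$$\|u_0\|_{\BMO}+\|u_0\|_{\Bone}\leq\varepsilon,\qquad\|u(T)\|_{\Binf}\geq1/\varepsilon .$$
In particular, $\varepsilon(A,\BMO)=\varepsilon(A,\Bone)=0$.
\end{corollary}

\section{Rational tori}

\begin{theorem}\label{rational}
Let $\theta$ be rational, let $q$ be the least common denominator of its entries, and let $A=C(\T^d_\theta)$. Then
$$\varepsilon(A,\BMO)\simeq\frac1{\log(1+q)},\qquad\varepsilon(A,\Bone)\simeq\frac1{\sqrt{\log(1+q)}}.$$
\end{theorem}

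The lower bounds will be derived from estimates for $M_n$-valued functions on $(0,\infty)\times\R^d$. For a self-adjoint measurable function $g$ of this kind, $\|g(t)\|$ is the supremum over $x$ of the operator norm, and
$$[g]^2=\sup_{x_0,r}\Big\|r^{-d}\int_0^{r^2}\!\!\int_{|x-x_0|<r}g(t,x)^2\,dx\,dt\Big\| .$$
The norm $\|g\|_X$ is then defined as before.

We quote the following theorem of Katz \cite{Ka} and of Nazarov, Treil and Volberg \cite{NTV}. Its sharpness was proved in \cite{NPTV}.

\begin{lemma}\label{carleson}
Let $\mu_Q\geq0$ be $n\times n$ matrices, indexed by the dyadic cubes of side at most one, such that $\|\sum_{Q'\subset Q}\mu_{Q'}\|\leq|Q|$ for every $Q$. Then for all $h\in L_2(\R^d;\C^n)$,
$$\sum_Q\la\mu_Qh_Q,h_Q\ra\leq C\log^2(n+1)\|h\|_2^2,$$
where $h_Q$ is the mean of $h$ over $Q$.
\end{lemma}

On the unit interval, this is the paraproduct estimate recalled in the introduction of \cite{Mei06}, for the symbol with Haar coefficients $\mu_Q^{1/2}$. The version for cubes follows by treating each unit cube separately and identifying its dyadic subcubes of generation $k$ with the dyadic intervals of generation $dk$. We need the corresponding statement for the heat semigroup.

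\begin{lemma}\label{heat}
If $g$ is self-adjoint and $M_n$-valued, and $h\in L_2(\R^d;\C^n)$, then
$$\int_0^1\!\!\int|g(s,y)\,e^{s\Delta}h(y)|^2\,dy\,ds\leq C\log^2(n+1)\|g\|_X^2\|h\|_2^2 .$$
\end{lemma}

\begin{proof}
Let $\|g\|_X=1$. For $4^{-k-1}<s\leq4^{-k}$ and $z\in[0,1)^d$, let $E^z_s$ be the operator of averaging over the dyadic cubes of side $2^{-k}$ translated by $z$. For such a cube $Q$ put $\mu_Q=\int_{4^{-k-1}}^{4^{-k}}\int_Qg^2$. These matrices satisfy the hypothesis of Lemma \ref{carleson} up to a constant. So the desired estimate holds with $E^z_s$ in place of $e^{s\Delta}$, and by convexity also with $T_s=\int E^z_s\,dz$.

The operator $T_s$ is the Fourier multiplier with symbol
$$\prod_{a=1}^d\Big(\frac{\sin(2^{-k-1}\xi_a)}{2^{-k-1}\xi_a}\Big)^2,$$
which differs from $e^{-s|\xi|^2}$ by at most $C\min\big(s|\xi|^2,(s|\xi|^2)^{-1}\big)$. Since $\|g(s)\|\leq s^{-1/2}$, Plancherel's theorem gives
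$$\int_0^1\!\!\int|g\,(e^{s\Delta}-T_s)h|^2\leq\int_0^1\|(e^{s\Delta}-T_s)h\|_2^2\,\frac{ds}s\leq C\|h\|_2^2 .\qedhere$$
\end{proof}

\begin{lemma}\label{bilinear}
For self-adjoint $M_n$-valued fields $u$ and $v$,
\begin{align}
\sup_{t>0}t^{\frac12}\|\B(u,v)(t)\|&\leq C\|u\|_X\|v\|_X,\label{b1}\\
\|\B(u,v)\|_X&\leq C\log(n+1)\|u\|_X\|v\|_X,\label{b2}\\
\|\B(u,v)\|_X&\leq C\|u\|_X\|v\|_X+C\int_0^\infty\|u(s)\|\,\|v(s)\|\,ds .\label{b3}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\|u\|_X=\|v\|_X=1$. Each component of $\B(u,v)$ is self-adjoint, and is a finite linear combination of terms
$$P(t)=\int_0^tK_{t-s}*(gh)(s)\,ds ,$$
where one of $g,h$ is a component of $u$ and the other is a component of $v$. For unit vectors $\ee,\ee'\in\C^n$ we have $|\la gh\ee,\ee'\ra|\leq|h\ee|\,|g\ee'|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{box}
\int_0^{r^2}\!\!\int_{|y-y_0|<r}|\la gh\ee,\ee'\ra|\,dy\,ds\leq r^d .
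\end{equation}

To estimate $\la P(t,x)\ee,\ee'\ra$, split the integral at $s=t/2$. For $s>t/2$ use $\|gh(s)\|\leq1/s$ and $\|K_{t-s}\|_1\leq C(t-s)^{-1/2}$. For $s<t/2$ use \eqref{kernel}, together with \eqref{box} on a grid of balls of radius $\sqrt t$. Both parts are at most $Ct^{-1/2}$, which proves \eqref{b1}.

It remains to estimate $[\B(u,v)]$. All quantities are invariant under translations and under the scaling $u\mapsto ru(r^2t,rx)$. So it is enough to bound the norm of $P\ee$ in $L_2(\Omega;\C^n)$, where $\Omega=(0,1)\times\{|x|<1\}$. By \eqref{kernel} and \eqref{box}, the part of $gh$ supported in $\{|y|\geq3\}$ contributes a function bounded by $C$ on $\Omega$. We pair the other part with a bounded function $\Phi$, supported in $\Omega$, with $\|\Phi\|_2=1$. Since $K$ is real, the pairing is
\begin{equation}\label{pairing}
\int_0^1\!\!\int_{|y|<3}\la h\ee,g\,w\ra\,dy\,ds,
\end{equation}
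where $w(s,y)=\int_s^\infty\!\int K_{t-s}(x-y)\Phi(t,x)\,dx\,dt$. We claim that
\begin{equation}\label{backward}
\sup_{s\geq0}\|w(s)\|_2^2+\int_0^\infty\|w(s)-e^{s\Delta}w(0)\|_2^2\,\frac{ds}s\leq C .
\end{equation}

Write $\hat K_t(\xi)=m(\xi)|\xi|e^{-t|\xi|^2}$, with $|m|\leq1$. Fix $\xi\neq0$ and put
$$\varphi(\tau)=\frac{\overline{m(\xi)}}{|\xi|}\,\hat\Phi\Big(\frac\tau{|\xi|^2},\xi\Big),\qquad\omega(\tau)=\int_\tau^\infty e^{\tau-\tau'}\varphi(\tau')\,d\tau' .$$
Then $\hat w(s,\xi)=\omega(s|\xi|^2)$ and $\|\varphi\|_2\leq\|\hat\Phi(\cdot,\xi)\|_2$. Both $\|\omega\|_\infty$ and $\|\omega\|_2$ are at most $\|\varphi\|_2$, and $\omega'=\omega-\varphi$. Hence $\omega_1(\tau)=\omega(\tau)-e^{-\tau}\omega(0)$ vanishes at $0$ and satisfies $\|\omega_1\|_2+\|\omega_1'\|_2\leq C\|\varphi\|_2$. Using $|\omega_1(\tau)|^2\leq\tau\|\omega_1'\|_2^2$ for $\tau\leq1$, we get
$$\int_0^\infty|\omega_1(\tau)|^2\,\frac{d\tau}\tau\leq C\|\varphi\|_2^2 .$$
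Integration in $\xi$ gives \eqref{backward}.

By \eqref{backward}, the bound $\|g(s)\|\leq s^{-1/2}$, and Lemma \ref{heat} applied to $w(0)$,
$$\int_0^1\!\!\int|g\,w|^2\,dy\,ds\leq C\log^2(n+1).$$
Since $[h]\leq1$, the Cauchy--Schwarz inequality in \eqref{pairing} proves \eqref{b2}. On the other hand, \eqref{pairing} is also bounded by $C\int_0^1\|g(s)\|\,\|h(s)\|\,\|w(s)\|_2\,ds$. With \eqref{backward}, this proves \eqref{b3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Put $\ell=\log(1+q)$.

\smallskip
Step 1: reduction to matrices. Formula \eqref{weyl} also makes sense on $\ell_2((\Z/2q\Z)^d)$. Since $\Z^d$ is amenable, it defines a representation $\rho$ of $A$ of dimension $n=(2q)^d$. Associate with $f\in A$ the function $x\mapsto\rho(\alpha_xf)$. Its Fourier coefficients are $\hat f(\xi)\rho(U(\xi))$, so this map is an injective $*$-homomorphism, and hence an isometry. It turns $\alpha$ into translation, so it commutes with $\B$ and preserves the $X$ norm. Thus Lemma \ref{bilinear} holds for $A$-valued fields, with $\ell$ in place of $\log(n+1)$.

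\smallskip
Step 2: the lower bounds. Let $u$ be the solution with a smooth, self-adjoint, divergence free datum $u_0\neq0$. Put $u^1=e^{t\Delta}u_0$ and
$$y(T)=\|(u-u^1)\one_{(0,T]}\|_X\qquad(0\leq T<T_*).$$
Since $u-u^1$ is norm continuous on $[0,T_*)$, the function $y$ is continuous, and $y(0)=0$.

If $\varepsilon=\|u_0\|_{\BMO}$, then Lemma \ref{norms} and \eqref{b2} give
$$y\leq C\ell(\varepsilon+y)^2 .$$
For $\varepsilon\leq c_0/\ell$, with $c_0=c_0(d)$ small, continuity forces $y\leq\varepsilon$.

If instead $\varepsilon=\|u_0\|_{\Bone}$, then $\|u^1\|_X\leq C\varepsilon$, and
$$\int_0^\infty\|u^1(s)\|\,\|v(s)\|\,ds\leq\varepsilon\|v\|_X$$
for every $v$. Expand $\B(u,u)$ according to $u=u^1+(u-u^1)$. Apply \eqref{b3} to the three terms which contain $u^1$, and \eqref{b2} to the last one. We obtain
$$y\leq C_3(\varepsilon^2+\varepsilon y+\ell y^2)$$
with $C_3=C_3(d)$. For $\varepsilon\leq c_0/\sqrt\ell$ and $c_0$ small, the inequality $y\leq4C_3\varepsilon^2$ implies $y\leq2C_3\varepsilon^2$. By continuity the latter always holds.

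In both cases $\|u\one_{(0,T]}\|_X\leq C\varepsilon$ for all $T<T_*$. Thus $\|u(t)\|\leq C\varepsilon t^{-1/2}$, and $T_*=\infty$. For $r>0$ and $t\geq0$,
$$e^{r\Delta}u(t)=e^{(t+r)\Delta}u_0-\B(u\one_{(0,t]},u\one_{(0,t]})(t+r).$$
By Lemma \ref{norms} and \eqref{b1}, $r^{1/2}\|e^{r\Delta}u(t)\|\leq C(\varepsilon+\varepsilon^2)$. For small $c_0$ this gives \eqref{apriori}.

\smallskip
Step 3: the upper bounds. Some entry of $\theta$, which we may take to be $\theta_{12}$, has denominator $q'\geq q^{1/d^2}$. Put $L=\lfloor\sqrt{q'}/2\rfloor$. If $L\geq L_0$, then $A$ is $4L^2$-separated and $\log L\geq\ell/C$. The two cases of Theorem \ref{inflation} give the two upper bounds.

If $L<L_0$, then $q\leq C$, and we only have to show that both thresholds are at most $C$. For this take $u_0=2\nabla^\perp(U_1+U_1^*)$. Then $e^{t\Delta}u_0=e^{-t}u_0$ and $\|u_0\|=4$. So its norms in $\BMO$ and $\Bone$ are at most $C$, while $\|u_0\|_{\Binf}\geq4/e>1$.
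\end{proof}

\begin{remark}
For rational $\theta$, the smoothness of the datum is not needed for existence. Let $u_0$ be a self-adjoint, divergence free distribution on $\T^d_\theta$. Then $e^{t\Delta}u_0\in A^d$ for $t>0$, and the proof of the first inequality in Lemma \ref{norms}(i) is unchanged. In the realization of Step 1, a field with finite $X$ norm is square integrable on $(0,1)\times\T^d$. So $\B$ is a bilinear map on the continuous self-adjoint fields $(0,\infty)\to A^d$ with finite $X$ norm. If $\|u_0\|_{\BMO}\leq c_0/\log(1+q)$, then \eqref{b2} and the contraction principle give a global solution of \eqref{NS} with $\|u\|_X\leq C\|u_0\|_{\BMO}$. It is unique in a ball of $X$ of radius comparable to $1/\log(1+q)$.
\end{remark}

\begin{remark}
Theorem \ref{rational} also holds for $A=C(\T^d;M_n)$, with $n$ in place of $q$. Step 2 applies directly, and the functions $x\mapsto\beta_x(Y)$ from Theorem \ref{matrix} give the upper bounds. It follows that the factor $\log(n+1)$ in \eqref{b2} has the optimal order, since a smaller one would give a larger threshold in Step 2.
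\end{remark}

Corollary \ref{failure}, Theorem \ref{rational} and the classical case $\theta=0$ together give the classification announced in the introduction.

\begin{corollary}
Let $d\geq2$, and let $E$ be $\BMO$ or $\Bone$. Then $\varepsilon(C_0(\R^d_\theta),E)>0$ if and only if $\theta=0$, and $\varepsilon(C(\T^d_\theta),E)>0$ if and only if $\theta$ is rational.
\end{corollary}

\end{document}
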